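\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}

\title{A short proof of the Laplacian estimate for the complex Monge-Amp\`ere equation on some compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chu's Laplacian estimate for the complex Monge-Amp\`ere equation with $F\in W^{1,q_0}$, $q_0>2n$, on compact Hermitian surfaces and on compact Hermitian manifolds satisfying his condition $(*)$. One energy inequality shows that $n+\Delta\phi$ is comparable to its maximum on a set of definite volume. The estimate then follows from the elementary $L^1$ bound. The proof needs no gradient estimate, Moser iteration, Calder\'on-Zygmund theory or auxiliary equation.
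\end{abstract}

\section{Introduction}

This note concerns the second order estimate for the complex Monge-Amp\`ere equation when only one derivative of the right hand side is controlled. Throughout, $M$ is a compact connected complex manifold of dimension $n\geq2$ with a Hermitian metric $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$. Given a real function $F$, the equation for $\phi$ is
\begin{equation}\label{CMA}
\tilde\omega^n=e^F\omega^n,\qquad \tilde\omega=\omega+\ddb\phi>0,\qquad \sup_M\phi=-1.
\end{equation}
With $\tilde g_{i\bar j}=g_{i\bar j}+\phi_{i\bar j}$, put
\[
\Delta f=g^{i\bar j}f_{i\bar j},\quad
\tilde\Delta f=\tilde g^{i\bar j}f_{i\bar j},\quad
|\nabla f|^2=g^{i\bar j}f_if_{\bar j},\quad
|\tilde\nabla f|^2=\tilde g^{i\bar j}f_if_{\bar j}.
\]
Norms of functions refer to $\omega$, and $|E|=\int_E\omega^n$ for $E\subset M$.

For smooth $F$, equation (\ref{CMA}) is solvable after a constant is added to $F$. This is due to Yau \cite{Ya} for K\"ahler metrics and, following work of Cherrier \cite{Che}, to Tosatti-Weinkove \cite{TW1} for all Hermitian metrics. The classical bound for $\Delta\phi$ depends on $\inf_M\Delta F$. In the K\"ahler case, Chen-He \cite{CH} replaced this by $\|F\|_{W^{1,q_0}}$ with $q_0>2n$, using Moser iteration and a gradient estimate. Guo-Phong-Sturm \cite[Theorem 4]{GPS} gave another proof, based on uniform bounds for the Green's function of $\tilde\omega$.

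Chu \cite{Chu} extended the theorem of Chen-He to the following class of Hermitian manifolds.

\begin{definition}[\cite{Chu}]
The manifold $(M,\omega)$ satisfies \emph{condition $(*)$} if, for all $\Lambda_1,\Lambda_2>0$, there is $C=C(\Lambda_1,\Lambda_2,M,\omega)$ such that
\[
-C\omega^n\leq\ddb(\omega_\varphi^{n-1})\leq C\omega^n
\]
whenever $\varphi$ is smooth, $\omega_\varphi=\omega+\ddb\varphi>0$, $|\varphi|\leq\Lambda_1$ and $\omega_\varphi^n\leq\Lambda_2\omega^n$.
\end{definition}

\begin{remark}\label{rem}
The condition holds if $\omega$ is K\"ahler. It also holds for every $\omega$ if $n=2$, because $\partial\bar\partial\omega_\varphi=\partial\bar\partial\omega$.
\end{remark}

Our purpose is a simpler proof of the main theorem of \cite{Chu}.

\begin{theorem}[Chu]\label{main}
Suppose that $n=2$, or that $n\geq3$ and $(M,\omega)$ satisfies condition $(*)$. Let $q_0>2n$. Then every smooth solution of (\ref{CMA}) satisfies
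\[
\|n+\Delta\phi\|_{L^\infty}\leq C(\|F\|_{W^{1,q_0}},q_0,M,\omega).
\]
\end{theorem}

The proof in \cite{Chu} has three parts. A Moser iteration bounds the trace $S=n+\Delta\phi$ in terms of its $L^{q_0/2}$ norm. A second integral estimate, for weighted powers of $S$, bounds that norm. Both produce terms containing $\nabla\phi$, which are controlled by the Calder\'on-Zygmund and Gagliardo-Nirenberg inequalities.

We replace all three parts by one energy inequality. Let
\[
u=\log S+A\phi^2,\qquad m=\max_Mu,
\]
and work only on the set $\{u>m-1\}$. There $S$ is comparable to the number $e^m$, so passing from $|\tilde\nabla u|^2$ to $|\nabla u|^2$ costs a factor $e^{-m}$. The troublesome term in $\tilde\Delta u$ is $\Delta F/S$, which carries the same factor, and the two factors cancel. The convexity of $\phi^2$ absorbs every term containing $\nabla\phi$. The result is
\[
\int_{\{u>k\}}|\nabla u|^2\omega^n\leq C\int_{\{u>k\}}(1+|\nabla F|^2)\,\omega^n\qquad(m-1\leq k<m),
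\]
provided $m$ is large. By the Sobolev inequality of $\omega$, this forces $|\{u>m-1\}|\geq C^{-1}$. Since $\int_MS\omega^n$ is bounded, so is $m$.

Several ingredients are borrowed. The idea of integrating $\Delta F$ by parts and returning to the Sobolev inequality of $\omega$ is from \cite{CH}, and the use of $(*)$ in Stokes' formula is from \cite{Chu}. Absorbing torsion terms by a convex function of $\phi$ follows \cite[Section 9]{TW2} and goes back to a device of Phong-Sturm \cite{PS}. Truncation is the method of De Giorgi and Stampacchia, and the differential inequality in Lemma \ref{volume} is that of \cite[Chapter 2, Lemma 5.1]{LU}. Superlevel set estimates also appear in the local regularity theory of \cite{Int}. The contribution here is the restriction to the top layer of $u$, with the resulting cancellation, which reduces the theorem directly to the $L^1$ bound for $S$.

Stronger estimates have recently been proved by other means. On K\"ahler manifolds, Li-Wang-Zheng \cite{LWZ} obtained a $C^{2,\alpha}$ estimate for $F\in C^\alpha$, using Green's functions, an auxiliary flow and Moser iteration. Seyyedali \cite[Proposition 3.2]{Se} recovered the K\"ahler Laplacian bound by the maximum principle. He regularizes $F$ at each dyadic scale, runs a Monge-Amp\`ere flow for each regularization, and compares consecutive scales. According to \cite[Section 1]{Se}, Miao-Shen treat Dini continuous $F$ on all compact almost Hermitian manifolds, comparing scales through the largest eigenvalue of the real Hessian. Their theorem contains Theorem \ref{main} and does not need $(*)$. We do not recover these stronger results. In return, our argument uses only the given solution, with no regularization, existence theorem or comparison of scales.

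As in \cite{CH,Chu}, the estimate leads to a classical solution.

\begin{theorem}[Chu]\label{exist}
Let $(M,\omega)$ be as in Theorem \ref{main}, and let $F\in W^{1,q_0}$ with $2n<q_0<\infty$. There is a unique pair $(\phi,b)\in W^{3,q_0}\times\mathbb R$ with
\[
\tilde\omega^n=e^{F+b}\omega^n,\qquad\tilde\omega=\omega+\ddb\phi>0,\qquad\sup_M\phi=-1.
\]
\end{theorem}

\section{Some pointwise computations}

Apart from the Sobolev embeddings on $(M,\omega)$, the only result quoted in the proof of Theorem \ref{main} is the zero order estimate, which \cite{Chu} also quotes.

\begin{theorem}[Tosatti-Weinkove \cite{TW1}]\label{C0}
On any compact Hermitian manifold, smooth solutions of (\ref{CMA}) satisfy $\|\phi\|_{L^\infty}\leq C(\sup_MF,M,\omega)$.
\end{theorem}

In this section and the next, the hypotheses of Theorem \ref{main} are in force. A constant is \emph{uniform} if it depends only on $M$, $\omega$, $q_0$ and an upper bound for $\|F\|_{W^{1,q_0}}$. The letter $C$ denotes positive uniform constants, and the constants in $O(\cdot)$ are uniform. The embedding $W^{1,q_0}\subset L^\infty$ and Theorem \ref{C0} give
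\begin{equation}\label{bounds}
|F|\leq C,\qquad 1\leq-\phi\leq C.
\end{equation}
Hence condition $(*)$, or Remark \ref{rem} if $n=2$, gives a uniform $K>0$ with
\begin{equation}\label{star}
n\,\ddb(\tilde\omega^{n-1})\leq K\tilde\omega^n.
\end{equation}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\tilde g$ with respect to $g$, and set
\[
S=\sum_i\lambda_i=n+\Delta\phi,\qquad T=\sum_i\lambda_i^{-1}=n-\tilde\Delta\phi.
\]
Since $\prod_i\lambda_i=e^F$ and $\lambda_i\leq S$, we have
\begin{equation}\label{alg}
S,\,T\geq C^{-1},\qquad S\leq e^FT^{n-1},\qquad|\nabla f|^2\leq S|\tilde\nabla f|^2.
\end{equation}

The first lemma is the standard Hermitian form of the Aubin-Yau inequality; compare \cite[(9.5)]{TW2}. We prove it for completeness.

\begin{lemma}\label{AY}
There is a uniform $A\geq1$ such that
\[
\tilde\Delta\log S\geq\frac{\Delta F}{S}-\frac{|\tilde\nabla\log S|^2}{S^2}-AT.
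\]
\end{lemma}

\begin{proof}
Fix a point. After a linear change of coordinates in a chart from a fixed finite atlas, $g_{i\bar j}=\delta_{ij}$ and $\tilde g_{i\bar j}=\lambda_i\delta_{ij}$ at this point, and the first two derivatives of $g$ are $O(1)$. Partial derivatives of $\phi$ commute, so
\begin{equation}\label{swap}
\partial_i\tilde g_{k\bar l}=\partial_k\tilde g_{i\bar l}+O(1),\qquad
\partial_i\partial_{\bar i}\tilde g_{k\bar k}=\partial_k\partial_{\bar k}\tilde g_{i\bar i}+O(1).
\end{equation}
Differentiating $S=g^{k\bar l}\tilde g_{k\bar l}$ twice and using (\ref{swap}), we get
\[
\tilde\Delta S=\sum_{i,k}\frac{\partial_k\partial_{\bar k}\tilde g_{i\bar i}}{\lambda_i}
+2\,\mathrm{Re}\sum_{i,k,l}\frac{\partial_{\bar i}g^{k\bar l}\,\partial_k\tilde g_{i\bar l}}{\lambda_i}+O(ST).
\]
Applying $\Delta$ to $\log\det\tilde g=F+\log\det g$ shows that the first sum equals
\[
\Delta F+\sum_{i,k,l}\frac{|\partial_k\tilde g_{i\bar l}|^2}{\lambda_i\lambda_l}+O(1).
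\]
Completing the square, we find
\[
\tilde\Delta S=\Delta F+\sum_{i,k,l}\frac{|B_{ikl}|^2}{\lambda_i\lambda_l}+O(ST),
\qquad B_{ikl}=\partial_k\tilde g_{i\bar l}+\lambda_l\,\partial_ig^{l\bar k}.
\]
By (\ref{swap}), $\sum_kB_{ikk}=S_i+O(1)$. The Cauchy-Schwarz inequality therefore gives, for each $i$,
\[
\sum_{k,l}\frac{|B_{ikl}|^2}{\lambda_l}\geq\sum_k\frac{|B_{ikk}|^2}{\lambda_k}
\geq\frac1S\Big|\sum_kB_{ikk}\Big|^2\geq\frac{|S_i|^2-C|S_i|}{S}.
\]
Consequently
\[
\tilde\Delta\log S=\frac{\tilde\Delta S}{S}-\sum_i\frac{|S_i|^2}{\lambda_iS^2}
\geq\frac{\Delta F}{S}-\sum_i\frac{C|S_i|}{\lambda_iS^2}-CT.
\]
The lemma follows from $C|S_i|S^{-2}\leq|S_i|^2S^{-4}+C^2$.
\end{proof}

With this $A$, define
\begin{equation}\label{u}
u=\log S+A\phi^2,\qquad\text{so that}\qquad C^{-1}e^u\leq S\leq e^u.
\end{equation}

\begin{lemma}\label{point}
There is a uniform $m_0$ such that, on $\{u\geq m_0\}$,
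\[
\tilde\Delta u\geq\frac{\Delta F}{S}-\frac12|\tilde\nabla u|^2+|\tilde\nabla\phi|^2+K.
\]
\end{lemma}

\begin{proof}
By (\ref{bounds}),
\[
\tilde\Delta(\phi^2)=-2\phi(T-n)+2|\tilde\nabla\phi|^2\geq2T-C+2|\tilde\nabla\phi|^2
\]
and $|\tilde\nabla\log S|^2\leq2|\tilde\nabla u|^2+C|\tilde\nabla\phi|^2$. Lemma \ref{AY} now yields
\[
\tilde\Delta u\geq\frac{\Delta F}{S}-\frac{2}{S^2}|\tilde\nabla u|^2+\Big(2A-\frac{C}{S^2}\Big)|\tilde\nabla\phi|^2+AT-C.
\]
By (\ref{u}) and (\ref{alg}), both $S$ and $T$ exceed any prescribed uniform constant on $\{u\geq m_0\}$ once $m_0$ is a sufficiently large uniform constant.
\end{proof}

\section{The Laplacian estimate}

Let $m=\max_Mu$. Since $0<S\leq e^m$, it suffices to bound $m$ from above, and we may assume $m\geq m_0+1$. For $0<t\leq1$, set
\[
E_t=\{u>m-t\},\qquad w_t=\max\{u-m+t,\,0\}.
\]
Then $0\leq w_t\leq1$, the function $w_t$ vanishes outside $E_t$, and Lemma \ref{point} applies on $E_t$.

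\begin{lemma}\label{energy}
For $0<t\leq1$,
\[
\int_{E_t}|\nabla u|^2\omega^n\leq C\int_{E_t}(1+|\nabla F|^2)\,\omega^n.
\]
\end{lemma}

\begin{proof}
Write $E=E_t$ and $w=w_t$. The function $w^2/2$ is $C^{1,1}$, since its differential is $w\,du$. Stokes' formula and (\ref{star}) give
\[
\int_E\big(|\tilde\nabla u|^2+w\tilde\Delta u\big)\tilde\omega^n
=\int_M\tilde\Delta\Big(\frac{w^2}{2}\Big)\tilde\omega^n
=n\int_M\frac{w^2}{2}\,\ddb(\tilde\omega^{n-1})
\leq K\int_Ew\,\tilde\omega^n.
\]
Insert Lemma \ref{point}. The terms containing $K$ cancel, and since $w\leq1$ we obtain
\[
\int_E\Big(\frac12|\tilde\nabla u|^2+w|\tilde\nabla\phi|^2\Big)\tilde\omega^n\leq-\int_Mw\,\frac{\Delta F}{S}\,\tilde\omega^n.
\]
Multiply by $e^m$, and use $|\tilde\nabla f|^2\geq|\nabla f|^2/S$ on the left. The same weight then appears on both sides:
\begin{equation}\label{key}
\int_E\Big(\frac12|\nabla u|^2+w|\nabla\phi|^2\Big)\rho\,\omega^n\leq-\int_Mw\rho\,\Delta F\,\omega^n,
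\qquad\rho=\frac{e^{m+F}}{S}=e^{m-u+A\phi^2+F}.
\end{equation}
On $E$ we have $0\leq m-u<1$, so $C^{-1}\leq\rho\leq C$ there, however large $m$ is.

The function $h=w\rho$ is Lipschitz. Its differential vanishes almost everywhere outside $E$, and on $E$
\[
dh=\rho\,\big((1-w)\,du+2Aw\phi\,d\phi+w\,dF\big).
\]
Integrating by parts once, we get
\begin{align*}
-\int_Mh\,\Delta F\,\omega^n
&=n\sqrt{-1}\int_M\big(\partial h\wedge\bar\partial F\wedge\omega^{n-1}-h\,\bar\partial F\wedge\partial(\omega^{n-1})\big)\\
&\leq C\int_E\big(|\nabla u|+w|\nabla\phi|+|\nabla F|+1\big)|\nabla F|\,\rho\,\omega^n\\
&\leq\int_E\Big(\frac14|\nabla u|^2+w|\nabla\phi|^2\Big)\rho\,\omega^n+C\int_E(1+|\nabla F|^2)\rho\,\omega^n.
\end{align*}
Substitute this into (\ref{key}). The terms containing $\nabla\phi$ cancel, and the two-sided bound for $\rho$ gives the lemma.
\end{proof}

\begin{lemma}\label{volume}
We have $|E_1|\geq C^{-1}$.
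\end{lemma}

\begin{proof}
By the Sobolev inequality of $(M,\omega)$, Lemma \ref{energy} and H\"older's inequality,
\[
\|w_t\|_{L^{\frac{2n}{n-1}}}^2\leq C\int_{E_t}(|\nabla u|^2+w_t^2)\,\omega^n
\leq C\int_{E_t}(1+|\nabla F|^2)\,\omega^n\leq C|E_t|^{1-\frac{2}{q_0}}.
\]
Put $y(t)=\int_Mw_t\,\omega^n$ and $\delta=\frac1{2n}-\frac1{q_0}>0$. H\"older's inequality gives
\begin{equation}\label{ode}
y(t)\leq|E_t|^{\frac12+\frac1{2n}}\|w_t\|_{L^{\frac{2n}{n-1}}}\leq C|E_t|^{1+\delta}.
\end{equation}
On the other hand, $y(t)=\int_0^t|E_s|\,ds$, and each $E_s$ is open and nonempty. Thus $y$ is Lipschitz and positive on $(0,1]$, with $y'(t)=|E_t|$ almost everywhere. So (\ref{ode}) says that
\[
\big(y^{\frac{\delta}{1+\delta}}\big)'\geq C^{-1}\qquad\text{almost everywhere}.
\]
Integrating over $[\frac12,1]$ gives $y(1)\geq C^{-1}$. Finally, $|E_1|\geq y(1)$ because $w_1\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
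By (\ref{u}), $S\geq C^{-1}e^m$ on $E_1$. Lemma \ref{volume}, Stokes' formula and (\ref{bounds}) give
\[
C^{-1}e^m\leq\int_MS\,\omega^n=n\int_M\omega^n+n\int_M\phi\,\ddb(\omega^{n-1})\leq C.
\]
Hence $0<n+\Delta\phi\leq e^m\leq C$.
\end{proof}

\section{The second order H\"older estimate and the solution of the equation}

The passage from Theorem \ref{main} to Theorem \ref{exist} is the approximation argument of \cite{CH,Chu}, included for completeness. It uses two further published results, both valid on every compact Hermitian manifold.

\begin{theorem}[Tosatti-Weinkove \cite{TW1}]\label{smooth}
For each smooth $F$ there is $b\in\mathbb R$ such that (\ref{CMA}), with $F+b$ in place of $F$, has a smooth solution.
\end{theorem}

\begin{theorem}[{Tosatti-Wang-Weinkove-Yang \cite[Theorem 1.1]{TWWY}}]\label{holder}
Let $0<\alpha_0<1$. Smooth solutions of (\ref{CMA}) satisfy $\|\phi\|_{C^{2,\alpha}}\leq C$, where $\alpha\in(0,1)$ and $C$ depend only on $M$, $\omega$, $\alpha_0$ and upper bounds for $\|\phi\|_{L^\infty}$, $\|\Delta\phi\|_{L^\infty}$ and $\|F\|_{C^{\alpha_0}}$.
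\end{theorem}

\begin{proof}[Proof of Theorem \ref{exist}]
Choose smooth $F_k\to F$ in $W^{1,q_0}$. The convergence also holds in $C^{\alpha_0}$ with $\alpha_0=1-2n/q_0$. Let $(\phi_k,b_k)$ be given by Theorem \ref{smooth} for $F_k$, and let $\tilde g_k$ be the corresponding metric. We have $F_k+b_k\leq0$ at a maximum of $\phi_k$ and $F_k+b_k\geq0$ at a minimum, so $|b_k|\leq\|F_k\|_{L^\infty}$. Theorems \ref{C0}, \ref{main} and \ref{holder}, together with the equation, give
\[
C^{-1}g\leq\tilde g_k\leq Cg,\qquad\|\phi_k\|_{C^{2,\alpha}}\leq C,
\]
with $\alpha$ and $C$ independent of $k$. If $D$ is a real coordinate derivative in a holomorphic chart, then
\[
\tilde g_k^{i\bar j}(D\phi_k)_{i\bar j}=DF_k+D\log\det g-\tilde g_k^{i\bar j}Dg_{i\bar j}.
\]
The coefficients are uniformly elliptic and bounded in $C^\alpha$, and the right hand side is bounded in $L^{q_0}$. The interior $W^{2,q_0}$ estimate \cite[Theorem 9.11]{GT} therefore bounds $\phi_k$ in $W^{3,q_0}(M)$. Along a subsequence, $b_k\to b$, and $\phi_k\to\phi$ in $C^2$ and weakly in $W^{3,q_0}$. The limit satisfies the equation and the normalization, with $\tilde\omega\geq C^{-1}\omega$.

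Suppose that $(\phi',b')$ is another solution. Both potentials are $C^2$, since $q_0>2n$. Comparing the equations at a maximum and at a minimum of $\phi-\phi'$ gives $b=b'$. Subtracting their logarithms then gives $a^{i\bar j}(\phi-\phi')_{i\bar j}=0$, where
\[
a=\int_0^1\big(s\tilde g+(1-s)\tilde g'\big)^{-1}ds
\]
is continuous and positive definite. By the strong maximum principle, $\phi-\phi'$ is constant, and the normalization makes it zero.
\end{proof}

\end{document}
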